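# Short proofs of the Sabok–Tsankov theorems on conjugacy of Toeplitz subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabok and Tsankov proved that conjugacy of Toeplitz $\mathbb Z$-subshifts with separated holes is amenable, and that conjugacy of free Toeplitz subshifts over a non-amenable residually finite group is not. Kaya improved the first conclusion to hyperfiniteness. We give short elementary proofs of both theorems, the first in Kaya's stronger form. The first proof only records which blocks of a word are equal. The second uses one explicit family of subshifts, indexed by the relative position of two singular points. The first method also gives amenability for all regular Toeplitz subshifts.

## 1. Definitions and results

Let $G$ be a countable group and $A$ a finite alphabet. The group acts on $A^G$ by $(\gamma x)(g)=x(\gamma^{-1}g)$. A *subshift* is a nonempty closed invariant set. It is *free* if all its points have trivial stabilizer. Two subshifts are *conjugate*, written $X\cong Y$, if there is an equivariant homeomorphism between them.

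A word $x\in A^G$ is *Toeplitz* if every $g\in G$ lies in a coset of a finite-index normal subgroup on which $x$ is constant. The orbit closure of such a word is a *Toeplitz subshift*. It is minimal, because each finite pattern of $x$ recurs along a finite-index subgroup.

For $G=\mathbb Z$, put $(\sigma x)(i)=x(i+1)$. An integer $i$ is a *$p$-hole* of $x$ if $x$ is not constant on $i+p\mathbb Z$. Let $d_p(x)$ be the density of the $p$-holes. The subshift generated by a Toeplitz word $x$

- has *separated holes* if for every $d$ there is a $p$ such that distinct $p$-holes of $x$ are at distance at least $d$;
- is *regular* if $\inf_p d_p(x)=0$.

The first property implies the second.

A countable Borel equivalence relation is *hyperfinite* if it is an increasing union of Borel equivalence relations $F_n$ with finite classes. It is *amenable* if there are probability measures $\lambda^n_X$ on the class of each point $X$ such that $(X,Y)\mapsto\lambda^n_X(Y)$ is Borel and
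$$\|\lambda^n_X-\lambda^n_Y\|_1\to0\qquad\text{whenever $X$ and $Y$ are equivalent.}$$
Hyperfinite relations are amenable: take $\lambda^n_X$ uniform on the $F_n$-class of $X$.

The paper [ST] has two main theorems, and we prove both.

**Theorem A.** *Over any finite alphabet, conjugacy of Toeplitz $\mathbb Z$-subshifts with separated holes is hyperfinite. In particular, it is amenable.*

**Theorem B.** *Let $G$ be countable, residually finite and non-amenable. There is a Borel probability measure on the set of free Toeplitz subshifts of $\{0,1\}^G$ such that conjugacy is not amenable on any conull Borel set. In particular, conjugacy of free Toeplitz $G$-subshifts is neither amenable nor hyperfinite.*

### Previous work

Sabok and Tsankov proved the amenability statement in Theorem A [ST, Theorem 1.1], and they proved Theorem B [ST, Theorem 1.2 and its proof]. Kaya [Ka] proved hyperfiniteness for separated holes, and more generally for "growing blocks". His method was later applied to generalized Oxtoby subshifts by Deka and Peng [DP]. Gao, Li, Peng and Sun [GLPS] proved hyperfiniteness for Toeplitz subshifts of rank two. I know of no proof of Theorem B other than the original one.

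### What is new

**The proof of Theorem A.** The proof in [ST] needs a Borel selection of Toeplitz words and an $\ell^1$ estimate. It obtains hyperfiniteness only almost everywhere, through the Connes–Feldman–Weiss theorem. Kaya builds a complete invariant from the odometer factor, its cyclic partitions and the conjugacy criterion of Downarowicz, Kwiatkowski and Lacroix [DKL]. This reduces conjugacy to $E_1$. He then applies the theorem of [DJK] that countable hypersmooth relations are hyperfinite.

Here the invariant is simply the image of the subshift under a continuous finite-to-one map, and the finite relations $F_n$ are written down directly. None of the theorems just listed is invoked. The local mechanism is inherited: Lemma 2 merges the cutting argument of [DKL] with the observation in [ST] that a cut can be moved across non-holes. Comparing unordered sets of block types is Kaya's idea.

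**The proof of Theorem B.** The proof in [ST] labels cosets at random, along a subgroup chain adapted to the FC-centre of $G$. It computes the maximal equicontinuous factor, shows that almost all stabilizers lie in the FC-centre, and uses the amenability of FC-groups.

We keep the strategy of finding a measure-preserving action by right translations, but we translate only one part of the word. The resulting action is free everywhere. Any subgroup chain works, and random labels and stabilizers disappear. One lemma shows both that the subshifts are free and that they are distinct.

**An extension.** Section 5, which is not needed for Theorems A and B, recovers Kaya's theorem on growing blocks. It also proves the following strengthening of [ST, Theorem 1.1], which to my knowledge is new.

**Theorem C.** *Over any finite alphabet, conjugacy of regular Toeplitz $\mathbb Z$-subshifts is amenable.*

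We do not settle whether conjugacy of all Toeplitz $\mathbb Z$-subshifts is hyperfinite [ST, Question 1.3].

## 2. Standard facts

Spaces of compact sets carry the Vietoris topology. A continuous map between compact metrizable spaces induces a continuous map on compact sets. The Borel structure on subshifts is generated by the sets $\{X:X\cap V\ne\emptyset\}$, where $V$ is a cylinder. Classes of subshifts carry the relative Borel structure. (The classes in Theorems A and B are themselves Borel [ST], but we do not use this.)

A *block code* is a map $\beta:A^G\to A^G$ such that $\beta(x)(g)$ is a fixed function of $(x(gs))_{s\in S}$, for some finite $S\subseteq G$. For $G=\mathbb Z$ and $S=[-r,r]$, we say that $\beta$ has *radius* $r$. By uniform continuity, every conjugacy is the restriction of a block code (Curtis–Hedlund–Lyndon).

Enumerate the block codes as $\beta_0,\beta_1,\dots$. Then $X\cong Y$ if and only if there are $i,j$ with $\beta_i(X)=Y$ and $\beta_j\beta_i|_X=\mathrm{id}$. So conjugacy is Borel, and the class of $X$ is listed among the sets $\beta_i(X)$.

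We use two textbook facts about groups.

- A countable group $\Gamma$ is amenable if it carries probability measures $\nu_n$ with $\|h\nu_n-\nu_n\|_1\to0$ for all $h\in\Gamma$ (Reiter's criterion).
- A group with an amenable subgroup of finite index is amenable.

## 3. Proof of Theorem A

Cut $x\in A^{\mathbb Z}$ into blocks of length $p$ and record which blocks are equal:
$$R_p(x)=\{(k,l)\in\mathbb Z^2:\ \sigma^{kp}x\text{ and }\sigma^{lp}x\text{ agree on }[0,p)\}.$$
The map $R_p:A^{\mathbb Z}\to2^{\mathbb Z^2}$ is continuous. Hence so is the map
$$X\mapsto R_p(X)=\{R_p(x):x\in X\}.$$

**Lemma 1.** *Each value of $R_p$ is attained on only finitely many minimal subshifts.*

*Proof.* The set $R_p(x)$ is an equivalence relation on $\mathbb Z$ with at most $|A|^p$ classes, and $x$ is recovered by assigning a word of length $p$ to each class. So $R_p$ is finite-to-one. Distinct minimal subshifts are disjoint. ∎

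**Lemma 2.** *Let $\varphi:X\to Y$ be a conjugacy such that $\varphi$ and $\varphi^{-1}$ have radius $r$. Let $x\in X$ and $|j|\le r$. If $[j-r,j+r)$ contains no $p$-hole of $x$, then $R_p(x)=R_p(\sigma^j\varphi x)$.*

*Proof.* Fix $k,l$ and put $u=\sigma^{kp}x$ and $v=\sigma^{lp}x$. Consider the intervals
$$I=[j+r,\ j+p-r)\ \subseteq\ [0,p)\ \subseteq\ J=[j-r,\ j+p+r),$$
where $I$ may be empty. These inclusions and the radius bounds give, respectively,
$$u|_J=v|_J\ \Longrightarrow\ u|_{[0,p)}=v|_{[0,p)}\ \Longrightarrow\ u|_I=v|_I,$$
$$u|_J=v|_J\ \Longrightarrow\ (\varphi u)|_{[j,j+p)}=(\varphi v)|_{[j,j+p)}\ \Longrightarrow\ u|_I=v|_I.$$
The set $J\setminus I$ contains no $p$-hole of $x$, so $u$ and $v$ agree on it. Thus $u|_I=v|_I$ implies $u|_J=v|_J$, and all the displayed conditions are equivalent. The two middle conditions say that $(k,l)\in R_p(x)$ and that $(k,l)\in R_p(\sigma^j\varphi x)$. ∎

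*Proof of Theorem A.* On minimal subshifts, define
$$X\mathrel{F_n}Y\iff X\cong Y\ \text{ and }\ R_{m!}(X)=R_{m!}(Y)\text{ for all }m\ge n.$$
These Borel equivalence relations increase with $n$, and their classes are finite by Lemma 1. It remains to show that conjugate subshifts $X,Y$ with separated holes are $F_n$-related for some $n$.

Take $\varphi$ and $r\geq 1$ as in Lemma 2. Choose $q$ such that the $q$-holes of a word generating $X$ are at least $4r$ apart. This condition on a word is closed and shift-invariant, so it holds for every $x\in X$. It persists when $q$ is replaced by a multiple $p$, since every $p$-hole is then a $q$-hole.

For such $p$ and any $x\in X$, one of the intervals $[-2r,0)$ and $[0,2r)$ contains no $p$-hole of $x$. Lemma 2, with $j=-r$ or $j=r$, gives $R_p(x)\in R_p(Y)$. Hence $R_{m!}(X)\subseteq R_{m!}(Y)$ for all large $m$. The reverse inclusion follows by symmetry. ∎

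## 4. Proof of Theorem B

We read words off a function on a profinite group. This is the standard semicocycle description of Toeplitz systems [Do, CP]. Singular points of such functions are also used in [GP], to control automorphism groups.

Since $G$ is countably infinite and residually finite, it has a strictly decreasing chain $G=G_0>G_1>\cdots$ of finite-index normal subgroups with trivial intersection. Let $K=\varprojlim G/G_n$. This is an uncountable compact metrizable group containing $G$ as a dense subgroup. The kernels $K_n$ of the maps $K\to G/G_n$ are clopen normal subgroups. They decrease strictly and form a neighbourhood basis at $1$.

Define $w:K\setminus\{1\}\to\{0,1\}$ by
$$w(k)=n\bmod2\qquad\text{for }k\in K_n\setminus K_{n+1}.$$
The function $w$ is locally constant, is invariant under conjugation, and has no limit at $1$.

Put $T=K\setminus K_1$. For $t\in T$, define $f_t:K\setminus\{1,t\}\to\{0,1\}$ by
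$$f_t(k)=\begin{cases}w(k),&k\in K_1,\\ 1-w(kt^{-1}),&k\in T.\end{cases}$$
The function $(t,k)\mapsto f_t(k)$ is locally constant on its domain, which is open in $T\times K$. Each $f_t$ has no limit at $1$ and no limit at $t$.

### Step 1. A Borel family of Toeplitz subshifts

Let $\Omega_t=K\setminus(G\cup tG)$. This set is nonempty and invariant under right multiplication by $G$, so it is dense. For $a\in\Omega_t$, put
$$x_{t,a}(g)=f_t(ag)\quad(g\in G),\qquad\text{and let}\qquad X_t=\overline{\{x_{t,a}:a\in\Omega_t\}}.$$

Given $g$, the function $f_t$ is constant on some $agK_n$, so $x_{t,a}$ is constant on $gG_n$. Thus $x_{t,a}$ is Toeplitz. The map $a\mapsto x_{t,a}$ is continuous on $\Omega_t$, we have $\gamma x_{t,a}=x_{t,a\gamma^{-1}}$, and $aG$ is dense. Hence $X_t$ is the orbit closure of each $x_{t,a}$, and so it is a Toeplitz subshift.

Let $P:S\to\{0,1\}$ be a finite pattern. Since $\Omega_t$ is dense, $X_t$ meets the cylinder of $P$ exactly when there is an $a\in K$ such that $f_t(ag)$ is defined and equals $P(g)$ for all $g\in S$. This is an open condition on $t$. So $t\mapsto X_t$ is Borel.

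### Step 2. The subshifts are free and distinct

Call $a\in K$ a *$t$-address* of $x\in\{0,1\}^G$ if $x(g)=f_t(ag)$ whenever $ag\notin\{1,t\}$. This is a closed condition on $(x,a)$, and $a$ is a $t$-address of $x_{t,a}$. By compactness of $K$, every point of $X_t$ has a $t$-address.

**Lemma 3.** *If a word has a $t$-address $a$ and a $u$-address $b$, then $a=b$ and $t=u$.*

*Proof.* Put $c=ab^{-1}$. The identity
$$f_t(ck)=f_u(k)\tag{1}$$
holds for every $k\in bG$ at which both sides are defined. Since $bG$ is dense and both sides are locally constant, (1) holds wherever both sides are defined. This excludes only finitely many $k\in K$.

The right side has no limit at $k=1$, so $c\in\{1,t\}$. But for every $k\in K_1\setminus\{1\}$,
$$f_t(tk)=1-w(tkt^{-1})=1-w(k)\ne f_u(k).$$
Hence $c=1$. By (1), $f_t$ and $f_u$ fail to have a limit at the same points, so $t=u$. ∎

Thus the subshifts $X_t$ are pairwise disjoint, and each $x\in X_t$ has a unique $t$-address $\pi(x)$. The map $\pi:X_t\to K$ has closed graph, so it is continuous. It satisfies
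$$\pi(\gamma x)=\pi(x)\gamma^{-1}.\tag{2}$$
In particular, $X_t$ is free.

### Step 3. $X_t\cong X_{th}$ for every $h\in G_1$

Right multiplication by $h$ preserves $K_1$ and $T$, and $\Omega_{th}=\Omega_t$. By definition, $f_{th}(k)=f_t(k)$ on $K_1$, and $f_{th}(k)=f_t(kh^{-1})$ on $T$. For $x\in X_t$, define
$$\Phi(x)(g)=\begin{cases}x(g),&\pi(x)g\in K_1,\\ x(gh^{-1}),&\pi(x)g\in T.\end{cases}$$
The map $\Phi$ is continuous, and it is equivariant by (2). It sends $x_{t,a}$ to $x_{th,a}$ for every $a\in\Omega_t$, so it maps $X_t$ into $X_{th}$.

The same construction for the pair $(th,h^{-1})$ sends $x_{th,a}$ back to $x_{t,a}$. By density, the two maps are inverse to each other.

### Step 4. Averaging

This is the usual argument that passes from amenability of a relation to amenability of a group acting freely (compare [JKL]).

Let $m$ be Haar measure restricted to $T$ and normalized. It is invariant under right multiplication by $G_1$. Let $\mu$ be its image under $t\mapsto X_t$. Suppose that $(\lambda^n)$ witnesses amenability of conjugacy on a $\mu$-conull Borel set $B$. After discarding a $G_1$-invariant null set of parameters, we may assume that every $X_t$ lies in $B$.

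Let $O_t=\{X_{tg}:g\in G_1\}$. If $Y\cong X_t$, some term of the sequence $\beta_0(Y),\beta_1(Y),\dots$ lies in $O_t$. Write the first such term as $X_{t\,c_t(Y)}$. The element $c_t(Y)\in G_1$ is unique by Step 2. For $h\in G_1$, the maps $c_t$ and $c_{th}$ have the same domain by Step 3. Since $O_{th}=O_t$,
$$c_t(Y)=h\,c_{th}(Y).\tag{3}$$

Define probability measures on $G_1$ by
$$\nu_n=\int_T(c_t)_*\lambda^n_{X_t}\,dm(t).$$
The integrand is Borel, because $c_t(Y)$ is Borel in $(t,Y)$ and the class of $X_t$ is listed among the $\beta_i(X_t)$. Substituting $th$ for $t$ and using (3) gives
$$h\nu_n=\int_T(c_t)_*\lambda^n_{X_{th}}\,dm(t).$$
Therefore
$$\|h\nu_n-\nu_n\|_1\le\int_T\|\lambda^n_{X_{th}}-\lambda^n_{X_t}\|_1\,dm(t)\longrightarrow0,$$
by Step 3 and dominated convergence. So $G_1$ is amenable. It has finite index in $G$, so $G$ is amenable, a contradiction. This proves Theorem B. ∎

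## 5. Two further consequences of Lemmas 1 and 2

Let $G=\mathbb Z$ again. We need one standard observation.

**Lemma 4.** *Let $x,x'$ belong to the same minimal subshift, and let $p\ge1$. There is an integer $j$ such that, for every closed set $C\subseteq A^{\mathbb Z}$ with $\sigma^pC=C$ and every $i\in\mathbb Z$,*
$$\sigma^{i+j}x\in C\iff\sigma^ix'\in C.$$

*Proof.* Write $x'=\lim\sigma^{n_k}x$, with all $n_k$ congruent to a single $j$ modulo $p$. This gives the forward implication. Hence the number of residues $i$ modulo $p$ with $\sigma^ix\in C$ is at most the corresponding number for $x'$. By symmetry the two numbers are equal, which gives the converse. ∎

### Growing blocks

Let $C_p$ be the closed set of words for which $0$ is not a $p$-hole. By Lemma 4 with $C=C_p$, all points of a minimal subshift have the same set of $p$-holes, up to translation.

A Toeplitz subshift $X$ has *growing blocks* along $(p_n)$ if, for every $d$ and all large $n$, the complement of the set of $p_n$-holes is a nonempty union of intervals of length $d$. As in [Ka], the sequence $(p_n)$ may depend on $X$ in a Borel, conjugacy-invariant way.

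**Proposition 5** (Kaya). *For any such assignment of sequences, conjugacy of Toeplitz subshifts with growing blocks is hyperfinite.*

*Proof.* In the definition of $F_n$, replace $R_{m!}(X)$ by $R_{p_m}(X\cap C_{p_m})$. This set is a Borel function of $X$. It is nonempty for large $m$, so the classes of $F_n$ are still finite by Lemma 1.

Let $\varphi:X\to Y$ and $r$ be as in Lemma 2, and let $p=p_m$ with $m$ large. For every $x\in X\cap C_p$, some interval $[j-r,j+r]$ contains $0$ and contains no $p$-hole of $x$. Then $\sigma^j\varphi x\in Y\cap C_p$, and Lemma 2 gives $R_p(x)=R_p(\sigma^j\varphi x)$. Thus $R_p(X\cap C_p)\subseteq R_p(Y\cap C_p)$. Symmetry finishes the proof. ∎

### Proof of Theorem C

For a point $x$ of a minimal subshift $X$, let $u_p(x)$ be the uniform probability measure on
$$\{Z\cong X:\ R_p(x)\in R_p(Z)\}.$$
This set contains $X$ and is finite by Lemma 1. It depends only on $R_p(x)$ and the conjugacy class of $X$. Put
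$$\lambda^p_X=\frac1p\sum_{i=0}^{p-1}u_p(\sigma^ix).$$

Note that $R_p(x)=R_p(z)$ if and only if $R_p(\sigma^px)=R_p(\sigma^pz)$. So, for each subshift $Z$, the closed set $R_p^{-1}(R_p(Z))$ is $\sigma^p$-invariant. By Lemma 4 applied to these sets, changing $x\in X$ only permutes the summands cyclically. Hence $\lambda^p_X$ does not depend on $x$.

To see that $\lambda^p$ is Borel, take $x$ to be the lexicographically least point of $X$ for a fixed enumeration of $\mathbb Z$, and list the conjugates of $X$ among the $\beta_i(X)$.

Now let $X$ be regular, generated by a word $x$ with $\inf_pd_p(x)=0$. Let $\varphi:X\to Y$ and $r$ be as in Lemma 2. Compute $\lambda^p_X$ from $x$ and $\lambda^p_Y$ from $\varphi x$. Lemma 2, applied to $\sigma^ix$ with $j=0$, gives
$$u_p(\sigma^ix)=u_p(\sigma^i\varphi x)$$
unless $[i-r,i+r)$ contains a $p$-hole of $x$. The proportion of these exceptional $i\in[0,p)$ is at most $2r\,d_p(x)$. Therefore
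$$\|\lambda^p_X-\lambda^p_Y\|_1\le4r\,d_p(x).$$
Since $d_p(x)\le d_q(x)$ whenever $q$ divides $p$, the right side tends to $0$ along $p=n!$. So $(\lambda^{n!})$ witnesses amenability. ∎
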